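# The open multi-species ASEP and Koornwinder polynomials: a proof by Gram–Schmidt

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cantini, Garbali, de Gier and Wheeler proved that the normalisation of the stationary state of the open multi-species ASEP is a Koornwinder polynomial at $q=1$. We give a short proof that uses only Koornwinder's original description of his polynomials. The monomials $x^\mu$ already solve the exchange equations modulo lower terms, and one orthogonal projection makes the solution exact. The same projection sends $\sum_\mu x^\mu$ to the Koornwinder polynomial.

## 1. The theorem

**The process.** Let $W$ be the group of signed permutations of $n$ coordinates, and fix a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$. The states are the vectors $\mu\in W\lambda$. The moves $\mu\to s_i\mu$ are as follows.

| $i$ | move $s_i$ | $k_i(\mu)$ | rate if $k_i(\mu)>0$ | rate if $k_i(\mu)<0$ |
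|---|---|---|---|---|
| $0$ | negate $\mu_1$ | $-2\mu_1$ | $\alpha$ | $\gamma$ |
| $0<i<n$ | swap $\mu_i,\mu_{i+1}$ | $\mu_i-\mu_{i+1}$ | $t$ | $1$ |
| $n$ | negate $\mu_n$ | $2\mu_n$ | $\beta$ | $\delta$ |

The master equation is $\dot v=Lv$ with $L=L_0+\dots+L_n$, where $L_i$ accounts for the move $s_i$. For $t\ne1$, all positive boundary rates can be written as
$$\gamma=\frac{1-t}{(1-a)(1-c)},\quad \alpha=-ac\,\gamma,\qquad \delta=\frac{1-t}{(1-b)(1-d)},\quad \beta=-bd\,\delta. \tag{1}$$

For positive rates the chain is irreducible. By Cramer's rule its stationary distribution $\pi$ is a rational function of the rates, and over $\mathbb Q(t,a,b,c,d)$ we have
$$Lv=0\quad\Longrightarrow\quad v_\mu=\pi_\mu\sum_\nu v_\nu. \tag{2}$$

**The weights.** A stationary vector is defined only up to scale. As in [1], the scale is fixed by the exchange equations.

The group $W$ acts on Laurent polynomials in $x_1,\dots,x_n$ by $wx^\mu=x^{w\mu}$, and *symmetric* means $W$-invariant. This defines the action of $s_1,\dots,s_n$, which generate $W$. We let $s_0$ act on polynomials by $x_1\mapsto q/x_1$. Thus
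$$s_ix^\mu=q_i(\mu)\,x^{s_i\mu},\qquad\text{where } q_0(\mu)=q^{\mu_1}\text{ and } q_i(\mu)=1\text{ for } i>0.$$
Put $z_0=1/x_1$, $z_n=x_n$, and $z_i=x_i/x_{i+1}$ for $0<i<n$. Define
$$\phi_0=\frac{(1-az_0)(1-cz_0)}{1-qz_0^2},\qquad \phi_i=\frac{1-tz_i}{1-z_i},\qquad \phi_n=\frac{(1-bz_n)(1-dz_n)}{1-z_n^2}.$$
Each of these equals $1$ at $z=0$. Their values at $z=\infty$ are $t_0=-ac/q$, $t_i=t$ and $t_n=-bd$.

For $0\le i\le n$, set $G_i=\phi_i\cdot(s_i-1)$. Let $r_i(\mu)=t_i$ if $k_i(\mu)>0$, and $r_i(\mu)=1$ otherwise. The **exchange equations** for a family $(f_\mu)_{\mu\in W\lambda}$ are
$$G_if_\mu=q_i(\mu)\,r_i(s_i\mu)\,f_{s_i\mu}-r_i(\mu)\,f_\mu\qquad(0\le i\le n). \tag{E}$$

Let $\mathbb F=\mathbb Q(q,t,a,b,c,d)$, and let $K_\lambda(x;q)$ be the monic Koornwinder polynomial with these parameters.

**Theorem.**

**(a)** *The Laurent polynomial solutions of* (E) *over $\mathbb F$ form a one-dimensional space. It contains exactly one solution $f$ in which $x^\mu$ has coefficient $1$ in $f_\mu$ for every $\mu$.*

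**(b)** *This solution satisfies $\sum_{\mu\in W\lambda}f_\mu=K_\lambda$.*

**(c)** *The $f_\mu$ have no pole at $q=1$. The normalisation $Z_\lambda:=\sum_\mu f_\mu(1^n;1)$ is a nonzero rational function, and*
$$\pi_\mu=\frac{f_\mu(1^n;1)}{Z_\lambda},\qquad Z_\lambda=K_\lambda(1^n;1).$$

**(d)** *$Z_\lambda=\prod_j Z_{(1^{\lambda'_j})}$, the product being over the columns of $\lambda$.*

Parts (c) and (d) are the main theorem of [1] and its corollary. Part (b) is the polynomial identity behind them. Section 6 checks that our $f_\mu$ are exactly those of [1].

## 2. Previous work and what is new

Uchiyama, Sasamoto and Wadati [13] related the one-species process to Askey–Wilson polynomials. Cantini [2] proved the theorem for one-column $\lambda$. Cantini, Garbali, de Gier and Wheeler [1] proved it in general, using:

- commuting transfer matrices, built from the Yang–Baxter, reflection and crossing relations;
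- Noumi's representation of the affine Hecke algebra and Sahi's nonsymmetric Koornwinder polynomials [11];
- Kasatani's solution of (E) in terms of those polynomials [7];
- a triangular change of basis and Sahi's characterisation of $K_\lambda$.

The transfer matrix can be bypassed by differentiating at $x=1^n$; see [2, 6]. The other ingredients remain in every treatment of general $\lambda$ known to me. In particular, the recent formulas of Colmenarejo, Gagnon and Ram [4] rest on the double affine Hecke algebra. Combinatorial approaches cover one-column $\lambda$ [5], or the rates $t=\gamma=\delta=0$, $\alpha=\beta=1$ [10].

**What is new** is the construction of $f_\mu$ as the orthogonal projection of $x^\mu$, which gives existence and (b) together. The resulting proof uses none of the four ingredients above, and no braid relation. Its only non-elementary input is Koornwinder's 1992 theorem, stated in Section 3, which concerns symmetric polynomials alone. We also prove two points left implicit in [1]: the $f_\mu$ have no pole at $q=1$, and $Z_\lambda\neq0$.

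Several tools are classical, and we prove what we need of them. The bilinear form is Cherednik's [3], taken with the nonsymmetric Koornwinder weight (see [12]). The symmetrisation in Lemma 2(ii) is Macdonald's [9]. The factorisation in Lemma 3 is known: [1] quotes it from Rains and Warnaar, and [5] sketches a proof due to Rains. Lemma 4 extends the usual differentiation argument.

## 3. Koornwinder polynomials

For partitions, $\nu\le\lambda$ means $\nu_1+\dots+\nu_j\le\lambda_1+\dots+\lambda_j$ for all $j$. Write $\mu^+$ for the partition in $W\mu$, and put $m_\lambda=\sum_{\mu\in W\lambda}x^\mu$.

Take $q,t,a,b,c,d\in(0,1)$. Let $(z)_\infty=\prod_{k\ge0}(1-q^kz)$, and let $\int$ denote the mean over the torus $|x_1|=\dots=|x_n|=1$. Koornwinder's weight is the symmetric function $\Delta=\prod_i\omega_i(x)\,\omega_i(x^{-1})$, where
$$\omega_i(x)=\frac{(x_i^2)_\infty}{(ax_i)_\infty(bx_i)_\infty(cx_i)_\infty(dx_i)_\infty}\prod_{j>i}\frac{(x_ix_j)_\infty(x_i/x_j)_\infty}{(tx_ix_j)_\infty(tx_i/x_j)_\infty}.$$
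By definition, $K_\lambda$ is the unique polynomial with
$$K_\lambda\in m_\lambda+\operatorname{span}\{m_\nu:\nu<\lambda\},\qquad \int K_\lambda\,m_\nu\,\Delta=0\quad\text{for all }\nu<\lambda. \tag{3}$$

Let $\tau_i$ be the shift $x_i\mapsto qx_i$. Koornwinder's operator, divided by $q-1$, is
$$D=\sum_{i=1}^n\left(A_i(x)\frac{\tau_i-1}{q-1}+A_i(x^{-1})\frac{\tau_i^{-1}-1}{q-1}\right),$$
$$A_i(x)=\frac{(1-ax_i)(1-bx_i)(1-cx_i)(1-dx_i)}{(1-x_i^2)(1-qx_i^2)}\prod_{j\ne i}\frac{(1-tx_ix_j)(1-tx_i/x_j)}{(1-x_ix_j)(1-x_i/x_j)}.$$

**Koornwinder's theorem [8].** *We have $Dm_\lambda\in\varepsilon_\lambda m_\lambda+\operatorname{span}\{m_\nu:\nu<\lambda\}$ and $DK_\lambda=\varepsilon_\lambda K_\lambda$, where*
$$\varepsilon_\lambda=\sum_{i=1}^n\left(q^{-1}abcd\,t^{2n-i-1}\,\frac{q^{\lambda_i}-1}{q-1}+t^{i-1}\,\frac{q^{-\lambda_i}-1}{q-1}\right).$$

The coefficients of $Dm_\lambda$ are polynomials in $q^{\pm1},t,a,b,c,d$, since exact division by a binomial $1-x^\nu$ or $1-qx^\nu$ creates no denominators. By Cayley–Hamilton,
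$$K_\lambda=\prod_{\nu<\lambda}\frac{D-\varepsilon_\nu}{\varepsilon_\lambda-\varepsilon_\nu}\;m_\lambda. \tag{4}$$
So $K_\lambda$ is defined over $\mathbb F$.

## 4. Projecting the monomials

Let $U=\operatorname{span}\{x^\nu:\nu^+<\lambda\}$, a finite-dimensional space.

**Lemma 1.** *Each $G_i$ preserves $U$, and the family $(x^\mu)_{\mu\in W\lambda}$ satisfies* (E) *modulo $U$.*

*Proof.* Let $\mu\in\mathbb Z^n$ and $k=k_i(\mu)$, so that $x^{s_i\mu}=x^\mu z_i^{-k}$. If $k=0$, both sides of (E) vanish. Otherwise
$$G_ix^\mu=x^\mu\cdot\phi_i\cdot\big(q_i(\mu)z_i^{-k}-1\big).$$
The denominator of $\phi_i$ divides the bracket, so this is $x^\mu$ times a Laurent polynomial in $z_i$. Letting $z_i\to0$ and $z_i\to\infty$ identifies the two extreme terms of $G_ix^\mu$ as
$$q_i(\mu)\,r_i(s_i\mu)\,x^{s_i\mu}\qquad\text{and}\qquad -r_i(\mu)\,x^\mu.$$

Every other exponent $\nu$ lies strictly inside the segment from $\mu$ to $s_i\mu$. The sum of the $j$ largest absolute values of the coordinates is a convex function, so $\nu^+\le\mu^+$. Also $\nu$ is strictly shorter than $\mu$ in the Euclidean norm. Hence $\nu^+<\mu^+$, which gives both claims. ∎

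For parameters in $(0,1)$, define a symmetric bilinear form on complex Laurent polynomials by
$$\langle f,g\rangle=\int fg\,\Phi\Delta,$$
$$\Phi=\prod_i\frac{(1-b/x_i)(1-d/x_i)}{1-x_i^{-2}}\prod_{i<j}\frac{(1-tx_j/x_i)(1-t/(x_ix_j))}{(1-x_j/x_i)(1-1/(x_ix_j))}.$$
The denominator of $\Phi$ cancels against the numerator of $\Delta$. Thus $\Phi\Delta$ is jointly continuous for $x$ on the torus and parameters in $[0,1)$.

**Lemma 2.** *Suppose the six parameters are positive and sufficiently small. Then:*

(i) *$G_0,\dots,G_n$ are self-adjoint;*

(ii) *there is a constant $\kappa\ne0$ with $\langle f,g\rangle=\kappa\int fg\,\Delta$ for all symmetric $f,g$;*

(iii) *the form is nondegenerate on $U$.*

*Proof.* (i) We have
$$\langle G_if,g\rangle-\langle f,G_ig\rangle=\int(g\,s_if-f\,s_ig)\;\phi_i\Phi\Delta.$$
The bracket changes sign under $s_i$. So it suffices to show that $\phi_i\Phi\Delta$ is $s_i$-invariant and that applying $s_i$ to the integrand preserves its mean.

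For $i\ge1$, the product $\Phi$ contains the factor $s_i\phi_i$, and $s_i$ permutes its other factors. Hence $\phi_i\Phi$ is invariant. So are $\Delta$ and the measure on the torus.

For $i=0$, write $\omega(z)=\omega_1(z,x_2,\dots,x_n)$. The factors of $\Delta$ that contain $x_1$ multiply to $\omega(x_1)\,\omega(1/x_1)$. Those of $\phi_0\Phi$ multiply to $\omega(q/x_1)/\omega(1/x_1)$, because $(z)_\infty=(1-z)(qz)_\infty$. Therefore
$$\phi_0\Phi\Delta=\omega(x_1)\,\omega(q/x_1)\times(\text{a function of }x_2,\dots,x_n).$$
This is $s_0$-invariant, and holomorphic in $x_1$ on $q\le|x_1|\le1$. The substitution $x_1\mapsto q/x_1$ preserves the constant term of any Laurent series on that annulus.

(ii) Let
$$V=\prod_i(x_i-x_i^{-1})\prod_{i<j}(x_i+x_i^{-1}-x_j-x_j^{-1}),$$
which is alternating under $W$. Both $V$ and $V\Phi$ are Laurent polynomials with all exponents in $[-n,n]$. An alternating polynomial contains no monomial fixed by a reflection. With exponents in $[-n,n]$, it is therefore supported on the orbit of $(n,n-1,\dots,1)$, and so is a constant multiple of $V$.

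Apply this to $\sum_w\det(w)\,w(V\Phi)=V\sum_w w\Phi$. It shows that the $W$-average of $\Phi$ is a constant $\kappa$. Averaging the integrand over $W$ gives the formula. We check $\kappa\neq0$ below.

(iii) When all six parameters are $0$,
$$\Phi\Delta=\prod_i(1-x_i^2)\prod_{i<j}(1-x_ix_j)(1-x_i/x_j).$$
This is $1$ plus terms with lexicographically positive exponents. So the matrix $\langle x^\nu,x^{-\rho}\rangle$, indexed by $\nu^+,\rho^+<\lambda$, is unitriangular. By continuity it stays invertible for small parameters. Likewise $\langle1,1\rangle$ stays near $1$, so $\kappa\ne0$. ∎

### Proof of (a) and (b)

*Existence and the sum.* Take parameters as in Lemma 2. By (iii), the space of Laurent polynomials is $U\oplus U^\perp$. Let $P$ be the projection onto $U^\perp$ along $U$. Each $G_i$ preserves $U$ and is self-adjoint, so it also preserves $U^\perp$ and commutes with $P$. Put
$$\boxed{f_\mu=P\,x^\mu}$$
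Then $f_\mu\in x^\mu+U$. Applying $P$ to the congruences of Lemma 1 gives (E).

The sum $F=\sum_\mu f_\mu$ equals $Pm_\lambda$. It is symmetric, because $G_iF=PG_im_\lambda=0$ for $i\ge1$. It lies in $m_\lambda+U$ and is orthogonal to $U$. By (ii) it satisfies (3), so $F=K_\lambda$.

The conditions (E), $f_\mu\in x^\mu+U$ and $\sum_\mu f_\mu=K_\lambda$ form a finite linear system over $\mathbb F$. If it were inconsistent, some $\mathbb F$-linear combination of its equations would read $0=1$. This is impossible, since we have solved the system on a nonempty open set of real parameters.

*Uniqueness.* Bound the degrees of the $f_\mu$ arbitrarily. Then (E) is a finite homogeneous linear system, and specialising the parameters cannot decrease its nullity. Take
$$q=4,\qquad t=1,\qquad a=-c=2,\qquad b=-d=1,$$
so that $\phi_i=t_i=1$ for all $i$. The equations with $i\ge1$ now say that $f_{w\mu}=wf_\mu$ for all $w\in W$. The equation with $i=0$ then says
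$$f_\mu(4/x_1,x_2,\dots,x_n)=4^{\mu_1}f_\mu(1/x_1,x_2,\dots,x_n).$$
So every monomial $x^\nu$ of $f_\mu$ has $\nu_1=\mu_1$. Applying this to every $f_{w\mu}$ gives $\nu=\mu$. Hence $f_\mu=Cx^\mu$ with a single constant $C$, and the nullity over $\mathbb F$ is at most one. ∎

## 5. Setting $q=1$

**Lemma 3.** *$K_\lambda$ has no pole at $q=1$. Moreover $K_\lambda(x;1)=\prod_jK_{(1^{\lambda'_j})}(x;1)$, and $K_\lambda(1^n;1)$ is not identically zero.*

*Proof.* At $q=1$,
$$D=\sum_i\big(A_i(x)-A_i(x^{-1})\big)\,x_i\frac{\partial}{\partial x_i},\qquad \varepsilon_\lambda=\sum_i\lambda_i\,\big(abcd\,t^{2n-i-1}-t^{i-1}\big).$$
The eigenvalues are still distinct. So (4) has no pole at $q=1$, and $K_\lambda(x;1)$ is the only eigenfunction of the form $m_\lambda$ plus lower terms. Since $D$ is now a derivation, $K_\lambda K_\nu$ is an eigenfunction. It has the form $m_{\lambda+\nu}$ plus lower terms, so it equals $K_{\lambda+\nu}$. This gives the factorisation.

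It remains to prove nonvanishing for $\lambda=(1^k)$. The denominators in (4) are then
$$\varepsilon_{(1^k)}-\varepsilon_{(1^j)}=(t^j+\dots+t^{k-1})\,(abcd\,t^{2n-1-j-k}-1),\qquad 0\le j<k. \tag{5}$$
So we may set $t=1$ and $a=b=c=d=0$. There $D=-\sum_iy_i\,\partial/\partial y_i$ with $y_i=x_i+x_i^{-1}$, and $m_{(1^k)}=e_k(y)$ is already an eigenfunction. Thus $K_{(1^k)}(1^n;1)$ specialises to $2^k\binom nk\ne0$. ∎

**Lemma 4.** *Let $g=(g_\mu)$ be a nonzero solution of* (E) *at $q=1$, over $\mathbb Q(t,a,b,c,d)$. Put $x_j=e^{u_j}$, and let $h$ be the lowest nonzero homogeneous part of the vector-valued power series $g(u)$. Then $Lh=0$.*

*Proof.* At $q=1$, the map $s_0$ is $u_1\mapsto-u_1$, which belongs to $W$. The right side of (E) is $(L_ig)_\mu$ divided by $\gamma$, $1$ or $\delta$, according as $i=0$, $0<i<n$ or $i=n$. Expanding $1/\phi_i$ and using (1), we can write (E) as
$$(1-t)(s_ig-g)=\big(\ell_i+O(u^2)\big)\,L_ig,$$
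where
$$\ell_0=2u_1,\qquad \ell_i=u_{i+1}-u_i\ \ (0<i<n),\qquad \ell_n=-2u_n.$$
Here $s_i$ acts only on the variables and $L_i$ only on the index $\mu$.

Let $h'$ be the part of $g$ of degree $\deg h+1$. The two lowest degrees give
$$s_ih=h,\qquad (1-t)(s_ih'-h')=\ell_i\,L_ih\qquad(0\le i\le n).$$
For $1\le i,j\le n$, the difference $(s_i-1)(u_1+\dots+u_j)$ is $\ell_i$ if $j=i$ and $0$ otherwise. Therefore
$$p=(1-t)h'-\sum_{j=1}^n(u_1+\dots+u_j)\,L_jh$$
is fixed by $s_1,\dots,s_n$, and hence also by $s_0$. This gives
$$0=s_0p-p=2u_1L_0h+2u_1\sum_{j=1}^nL_jh=2u_1\,Lh.\qquad∎$$

### Proof of (c) and (d)

Let $N\ge0$ be least such that $(1-q)^Nf$ has no pole at $q=1$, and let $g$ be its value there. Then $g$ solves (E) at $q=1$.

Suppose $N>0$. Then $g\ne0$, while $\sum_\mu g_\mu=0$ by (b) and Lemma 3. The lowest nonzero part $h$ of $g$ has $\sum_\mu h_\mu=0$, and $Lh=0$ by Lemma 4. Now (2) forces $h=0$, a contradiction. So $N=0$.

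The vector $f(1^n;1)$ is the constant term of $g(u)$. It is either zero or equal to $h$, so $L$ annihilates it. By (2) and (b),
$$f_\mu(1^n;1)=\pi_\mu Z_\lambda,\qquad Z_\lambda=K_\lambda(1^n;1). \tag{6}$$
Lemma 3 gives $Z_\lambda\ne0$ and the factorisation (d). The theorem is proved. ∎

## 6. Comparison with the original statement

Nothing in this section is used in the proof.

**The weights agree with those of [1].** The operators $T_i$ of [1] are $G_i+t_i$. In that notation (E) gives
$$T_if_\mu=q_i(\mu)f_{s_i\mu}\quad\text{if }k_i(\mu)>0,\qquad T_if_\mu=t_if_\mu\quad\text{if }k_i(\mu)=0. \tag{7}$$
The family in [1] is generated by the relations (7) with $i\ge1$, starting from the nonsymmetric Koornwinder polynomial $E_{-\lambda}$. So we need only check that $f_{-\lambda}=E_{-\lambda}$.

The polynomials $E_\mu$ are, up to scale, all the joint eigenfunctions of the operators
$$Y_j=(T_j\cdots T_{n-1})(T_n\cdots T_1T_0)(T_1^{-1}\cdots T_{j-1}^{-1}).$$
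In $E_\mu$ the monomial $x^\mu$ has coefficient $1$, and every exponent $\nu$ satisfies $\nu^+\le\mu^+$ [11].

Apply $Y_j$ to $f_{-\lambda}$. Each factor acts by an instance of (7) or its inverse. The entry $-\lambda_j$ moves to the left end, changes sign, moves to the right end, changes sign again, and returns to position $j$. Hence $f_{-\lambda}$ is a joint eigenfunction. It lies in $x^{-\lambda}+U$, so it equals $E_{-\lambda}$.

**Range of validity.** As in [1], the theorem is an identity of rational functions. By (4), (5) and (d), the identities (6) can be evaluated at all positive rates with $t\ne1$ and $\alpha\beta t^m\ne\gamma\delta$ for $0\le m\le2n-2$. Some such exclusion is necessary, because $K_\lambda$ itself has poles. For example, when $n=1$ and $\lambda=(1)$,
$$f_{(1)}=x+\frac{ac(b+d)-a-c}{1-abcd},\qquad f_{(-1)}=x^{-1}+\frac{bd(a+c)-b-d}{1-abcd}.$$
At $x=1$ these are the evident stationary weights $\alpha+\delta$ and $\beta+\gamma$, each multiplied by $(1-t)/(\gamma\delta-\alpha\beta)$.

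**Signs.** In [1] the rates are printed with denominators $(1+a)(1+c)$ and $(1+b)(1+d)$, which amounts to negating $a,b,c,d$. The signs in (1) are the ones that match the operators $T_i$ of [1] and the standard Koornwinder weight. They are also the signs used in [5].
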